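# Aging network models, stochastic approximation, and the Dorogovtsev–Mendes phase diagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** In citation and information networks, vertices gain links because they are popular and lose attention because they are old. The basic model of this competition is due to Dorogovtsev and Mendes (2000): new vertices attach with probability proportional to degree times $(\text{age})^{-\alpha}$. They predicted a power law degree distribution for $\alpha<1$, with an exponent that sweeps out $(2,\infty)$, and an exponential law for $\alpha>1$. The obstacle to a proof is that the normalizing constant is random and is driven by its own history.

We identify the almost sure local limit and the limiting degree distribution for every real $\alpha$ and every out-degree. For $\alpha<1$, stochastic approximation shows that the network is resolved by a stopped branching process. This proves the predicted power law, and also gives the growth of the maximal degree and the tail exponent of PageRank. The degree tail turns out to be exponential only at $\alpha=1$. For $\alpha>1$ it is $\exp(-(\alpha-1)k\log k+O(k))$.

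## 1. Introduction

Preferential attachment [4] explains heavy tailed degrees through popularity alone, and so gives a permanent advantage to the oldest vertices. In many applications attention fades: papers stop being cited and web pages go out of date. One would like to know how much aging a power law can withstand, and how its exponent responds. The following model was introduced in [12] to answer this question and has become a standard example in network science [1].

**Definition 1.1 (Aging network model $\mathscr P(\alpha,m)$).** Fix $\alpha\in\mathbb R$ and $m\in\mathbb N$, and put $w_j=j^{-\alpha}$. The directed graph $\mathcal G_n$ has vertex set $[n]$, and $\mathcal G_1$ has no edges. The degree $d_i(n)$ of $i$ in $\mathcal G_n$ is $m$ plus its in-degree. Given $\mathcal G_n$, vertex $n+1$ sends out $m$ edges, each of which independently points to $i\in[n]$ with probability

$$\frac{d_i(n)\,w_{n+1-i}}{Z_n},\qquad Z_n=\sum_{i\le n}d_i(n)\,w_{n+1-i}.$$

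The model has several regimes.

(a) For $\alpha=0$ it is the Barabási–Albert model, and $Z_n=m(2n-1)$ is deterministic.

(b) For $\alpha<0$ seniority is rewarded.

(c) For $0<\alpha\le1$ vertices age, but the weights are not summable.

(d) For $\alpha>1$ most edges point to very recent vertices.

### 1.1. Motivation for this work and analysis

For $\alpha<1$ and $u\in(0,1)$ define

$$g(u)=(1-u)^{-\alpha},\qquad G(u)=\int_u^1\frac{g(v)}v\,dv .$$

Dorogovtsev and Mendes replaced degrees by their means and assumed that the mean degree of $i$ at time $n$ depends only on $i/n$. This led them to the equation

$$\beta\int_0^1g(u)e^{\beta G(u)}\,du=1, \tag{1.1}$$

and to the prediction that the proportion of vertices of degree $k$ decays like $k^{-1-1/\beta}$. For $\alpha>1$ they reported exponential decay. To our knowledge, even the existence of a limiting degree distribution has not been proved for any $\alpha\neq0$.

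Our starting point is the *resolvability* principle, which Antunes, Banerjee, Bhamidi and Pipiras [3] developed for networks with finitely many static attributes. Here it takes the following form.

(a) **A tractable model.** Put $\nu_n=m/Z_n$. Vertex $i$ receives on average $\nu_nw_{n+1-i}d_i(n)$ edges from vertex $n+1$. If $\nu_n$ is replaced by a deterministic weight $b_n$, vertices can be made to reproduce independently, and we get a branching process.

(b) **The resolving weight.** In $\mathscr P(\alpha,m)$ the mean in-degree is forced to be $m$. We choose $b_n$ so that the branching process meets this constraint. This gives $b_n=\beta n^{\alpha-1}$ for $\alpha<1$, and $b_n\sim\log 2/\log n$ for $\alpha=1$.

(c) **Transferring asymptotics.** We show by stochastic approximation that $\nu_n/b_n\to1$, and deduce that the two models have the same local limit.

The difficulty lies in (c). In [3] the weights follow a finite dimensional gradient-like system found by Jordan [16]. Age changes with time, so $\nu_n$ obeys a nonlinear equation with delayed negative feedback, and we have to exclude persistent oscillations. For $0<\alpha\le 1$ we show that the feedback is a strict contraction because $w$ decreases. For $\alpha\le0$ this fails, and we use conservation of the total degree instead. For $\alpha>1$ the normalization stays of order one and a separate construction is needed.

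### 1.2. Organization of the paper

Section 2 constructs the limit objects. Sections 3 and 4 state the results for $\alpha<1$ and $\alpha\ge1$ respectively. Section 5 discusses related work, and Sections 6–9 contain the proofs.

## 2. Constructions and basic definitions

### 2.1. The resolving parameter

For $\alpha<1$ and $\lambda\in[0,1)$ put

$$\mu(\lambda)=\int_0^1e^{\lambda G(u)}du,\qquad z(\lambda)=\int_0^1g(u)e^{\lambda G(u)}du,\qquad \chi=\int_0^1\frac{g(v)-1}{v}\,dv .$$

**Lemma 2.1.** *Let $\alpha<1$.*

(a) *The function $G(u)-\log(1/u)$ is bounded and tends to $\chi$ as $u\downarrow0$. Moreover $\mu(\lambda)=1+\lambda z(\lambda)$.*

(b) *Equation (1.1) is equivalent to $\mu(\beta)=2$. It has a unique solution $\beta\in(0,1)$, and $\beta\le1-\alpha$.*

(c) *The map $\alpha\mapsto\beta$ is continuous and strictly decreasing. It equals $1/2$ at $\alpha=0$, tends to $1$ as $\alpha\to-\infty$, and satisfies $\beta\sim(1-\alpha)\log2$ as $\alpha\uparrow1$.*

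*Proof.* We have $G(u)-\log(1/u)=\int_u^1(g(v)-1)v^{-1}dv$. Since $g(u)=-uG'(u)$, integration by parts gives the identity in (a).

The function $\mu$ increases continuously from $1$ to $\infty$ on $[0,1)$. Also $\beta=1/z(\beta)\le1/z(0)=1-\alpha$. This gives (b).

For (c), note that $G$ is continuous and strictly increasing in $\alpha$, equals $\log(1/u)$ at $\alpha=0$, and decreases to $0$ as $\alpha\to-\infty$. Finally,
$$0\le G(u)-\frac{(1-u)^{1-\alpha}}{1-\alpha}\le\log(1/u),$$
so $\mu(s(1-\alpha))\to e^s$ as $\alpha\uparrow1$, for each $s>0$. ∎

### 2.2. The limit trees

Let $Y$ be a rate one Yule process with $Y(0)=m$, so that

$$\mathbb P(Y(t)=k)=\binom{k-1}{m-1}e^{-mt}(1-e^{-t})^{k-m},\qquad k\ge m. \tag{2.1}$$

For $\alpha<1$ write $\hat G(a)=G(e^{-a})=\int_0^a(1-e^{-s})^{-\alpha}ds$.

**Definition 2.2.** For $\alpha<1$, let $\mathrm{BP}(\cdot)$ be the continuous time branching process, started from one individual, in which each individual has $Y(\beta\hat G(a))-m$ children by age $a$. Different individuals use independent copies of $Y$. Let $\mathcal T_\alpha$ be the family tree of $\mathrm{BP}(\tau)$, where $\tau\sim\mathrm{Exp}(1)$ is independent.

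Let $\mathcal T_1$ be the Galton–Watson tree with offspring variable $Y(\log2)-m$. In both cases edges point from child to parent.

### 2.3. Local weak convergence and functionals of interest

The *in-neighborhood* $B_R(i)$ consists of the vertices that have a directed path of length at most $R$ to $i$. Those with such a path of length at most $R-1$ are called *inner*. The edges of $B_R(i)$ are all edges that point to inner vertices.

As in [3, 14], we say that $\mathcal G_n$ *converges locally almost surely* to a random rooted directed graph $(\mathcal G,o)$ if, for all $R$ and all finite rooted directed multigraphs $H$,

$$\frac1n\#\{i\in[n]:B_R(i)\cong H\}\longrightarrow\mathbb P(B_R(o)\cong H)\quad\text{a.s.}$$

Out-degrees are at most $m$. Hence

$$\text{each vertex lies in at most }1+m+\dots+m^R\text{ of the sets }B_R(i). \tag{2.2}$$

Let $p_k(n)$ be the proportion of vertices of degree $k$ in $\mathcal G_n$, and let $\Delta_n$ be the maximal degree. The normalized PageRank of $i$ with damping factor $c\in(0,1)$ is

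$$\mathcal R(i)=(1-c)\sum_{l\ge0}(c/m)^lP_l(i),$$

where $P_l(i)$ counts directed paths of length $l$ ending at $i$.

## 3. Main results: The scale-free regime

Throughout this section $\alpha<1$, $m\ge1$, and $\beta$ solves (1.1).

### 3.1. Resolvability and local weak convergence

**Theorem 3.1 (Resolvability).** *Almost surely, for every $p>0$,*
$$n^{\alpha-1}Z_n=m/\beta+O\big((\log n)^{-p}\big).$$

**Theorem 3.2 (Local weak convergence).** *The graphs $\mathcal G_n$ converge locally almost surely to $\mathcal T_\alpha$.*

### 3.2. Asymptotics for degrees and PageRank

The next result proves the prediction of [12] and identifies the constant.

**Theorem 3.3 (Degree distribution).** *For each $k\ge m$, almost surely,*
$$p_k(n)\to p_k=\binom{k-1}{m-1}\int_0^1e^{-m\beta G(u)}\big(1-e^{-\beta G(u)}\big)^{k-m}du .$$
*As $k\to\infty$,*
$$p_k\sim\frac{e^{\chi}\,\Gamma(m+1/\beta)}{\beta\,\Gamma(m)}\,k^{-1-1/\beta}.$$

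**Theorem 3.4 (PageRank).** *Almost surely, the empirical law of PageRank in $\mathcal G_n$ converges weakly to the law of the PageRank $\mathcal R$ of the root of $\mathcal T_\alpha$. There is a unique $\lambda_c\in(\beta,1)$ with*
$$c\beta\int_0^1u^{\lambda_c-1}g(u)e^{\beta G(u)}du=1, \tag{3.1}$$
*and $r^{1/\lambda_c}\,\mathbb P(\mathcal R>r)$ is bounded away from $0$ and $\infty$ as $r\to\infty$.*

**Remark 1.** By Lemma 2.1(c), the degree exponent $1+1/\beta$ takes every value in $(2,\infty)$ exactly once as $\alpha$ varies. It does not depend on $m$. At $\alpha=0$ we recover $p_k\sim2m(m+1)k^{-3}$ from [9]. Since $\lambda_c>\beta$, PageRank has a heavier tail than degree throughout this regime.

### 3.3. Asymptotics for global functionals

The rate in Theorem 3.1 lets us follow individual vertices, which the local limit does not see.

**Theorem 3.5 (Maximal degree).** *Almost surely, $n^{-\beta}d_i(n)\to\xi_i\in(0,\infty)$ for every $i$, and*
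$$n^{-\beta}\Delta_n\to\max_i\xi_i<\infty .$$

## 4. Main results: Critical and fast aging

**Theorem 4.1 (Critical aging).** *Let $\alpha=1$. Then $Z_n/\log n\to m/\log2$ almost surely, and $\mathcal G_n$ converges locally almost surely to $\mathcal T_1$. In particular, almost surely,*
$$p_k(n)\to\binom{k-1}{m-1}2^{-k},\qquad k\ge m.$$

**Theorem 4.2 (Fast aging).** *Let $\alpha>1$.*

(a) *There is a stationary ergodic directed graph $\mathcal G_\infty$ on $\mathbb Z$, constructed in Section 9, such that $\mathcal G_n$ converges locally almost surely to $(\mathcal G_\infty,0)$.*

(b) *The limiting degree $D$, which is the degree of $0$ in $\mathcal G_\infty$, satisfies*
$$\log\mathbb P(D\ge k)=-(\alpha-1)k\log k+O(k).$$

(c) *Almost surely, $\Delta_n\sim\dfrac{\log n}{(\alpha-1)\log\log n}$.*

**Remark 2.** The power law thus disappears exactly at $\alpha=1$, as predicted in [12]. For $\alpha>1$, however, the decay is faster than the exponential decay reported there. The proof of (a) uses only that $w$ is positive, non-increasing and summable, so it also covers exponential aging.

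## 5. Discussion

### 5.1. Related work

Without aging, the degree distribution, maximal degree, local limit and PageRank are treated in [9], [18], [8, 19] and [6] respectively.

The closest rigorous work on aging that we know is by Garavaglia, van der Hofstad and Woeginger [15]. They measure age in the time of a continuous time branching process. Their trees are therefore branching processes by definition, of the same form as in Definition 2.2, and there is no normalization to control. Attachment by age alone is studied in [17]. Other forms of memory appear in [5, 7].

Besides the strategy of [3], we borrow several techniques.

- The one-sided iteration for $\alpha\le0$ is adapted from the treatment of fitness models by Dereich and Ortgiese [11].
- Counting disjoint tuples to bound an upper tail is a device of Erdős and Tetali [13].
- The degree martingales follow [3, 18], and the passage from moments to PageRank tails follows [3, 6].
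- The construction for $\alpha>1$ is in the spirit of perfect simulation for chains with long memory [10].

### 5.2. Future work

We do not determine the maximal degree at $\alpha=1$, and we do not study distances. Both of our stability arguments use monotonicity of $w$, so weights that first rise and then fall with age need a new idea.

### 5.3. Organization of the proofs

Section 6 establishes the asymptotics of $Z_n$ for $\alpha\le1$, and Section 7 deduces the local limits. Section 8 proves Theorems 3.3–3.5. Section 9 proves Theorem 4.2. The constant $C$ may change from line to line.

## 6. Proofs: Resolvability

We first compare the network with the branching dynamics run at an arbitrary deterministic weight. This shows that a bound on past values of $\nu$ yields a bound on its present value. We then iterate these bounds.

Put $W_n=\sum_{j\le n}w_j$. Then

$$Z_n\ge mW_n\ \text{ for all }\alpha,\qquad Z_n\le2mW_n\ \text{ for }\alpha\ge0. \tag{6.1}$$

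Indeed, $Z_n-mW_n$ is the sum of $w_{n+1-i}$ over all edges $l\to i$, and for $\alpha\ge0$ each such term is at most $w_{n+1-l}$.

### 6.1. The stochastic approximation identity

**Lemma 6.1.** *Fix $n$ and deterministic numbers $a_i,b_j\ge0$. Put*
$$\Pi_i(l)=\prod_{j=l}^{n-1}(1+b_jw_{j+1-i})\quad(i\le l\le n),\qquad h_l=\max_{i\le l}a_i\Pi_i(l+1).$$
*Then*
$$\frac1m\sum_{i\le n}a_id_i(n)=\sum_{i\le n}a_i\Pi_i(i)+\sum_{l<n}\Big(1-\frac{b_l}{\nu_l}\Big)K_l+M, \tag{6.2}$$
*where $0\le K_l\le h_l$ and $\mathbb P(|M|>t)\le2\exp\big(-t^2/(2\sum_lh_l^2)\big)$.*

*Proof.* Let $X_l\in[0,h_l]$ be the average of $a_i\Pi_i(l+1)$ over the $m$ targets $i$ of vertex $l+1$. Set

$$K_l=\mathbb E[X_l\mid\mathcal G_l]=\frac{\nu_l}m\sum_{i\le l}a_i\Pi_i(l+1)\,w_{l+1-i}\,d_i(l).$$

Then

$$\frac1m\sum_{i\le l}a_i\big[d_i(l+1)\Pi_i(l+1)-d_i(l)\Pi_i(l)\big]=X_l-\frac{b_l}{\nu_l}K_l .$$

Summing over $l<n$ and using $d_i(i)=m$ gives (6.2) with $M=\sum_l(X_l-K_l)$. The tail bound is Azuma's inequality. ∎

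### 6.2. A comparison principle for $\alpha<1$

Put

$$x_n=n^{1-\alpha}\nu_n,\qquad \gamma_{i,j}=j^{\alpha-1}w_{j+1-i},\qquad S_n(\varphi)=\frac1{mn}\sum_{i\le n}\varphi\Big(\frac{i-1}n\Big)d_i(n).$$

Then $S_n(g)=1/x_n$ and $S_n(1)=2-1/n$. The sequence $1/x_n$ is bounded by a constant. This follows from (6.1) if $\alpha>0$, and from $g\le1$ if $\alpha\le 0$. Also $\limsup x_n\le1-\alpha$ by (6.1).

**Lemma 6.2.** *Let $\kappa=\min(1/2,1-\alpha)$. Uniformly in $i\le l\le n$,*
$$\sum_{j=l}^{n-1}\gamma_{i,j}=G(i/n)-G(i/l)+O(i^{-\kappa}),\qquad\sum_{j\ge i}\gamma_{i,j}^2=O(i^{-\kappa}).$$

*Proof.* We have $G(i/n)-G(i/l)=\int_l^nt^{\alpha-1}(t-i)^{-\alpha}dt$. For every $j\ge i$, the integral over $[j,j+1]$ differs from $\gamma_{i,j}$ by at most $C\gamma_{i,j}/(j+1-i)$. Also $\gamma_{i,j}\le1/(j+1-i)$. So both claims follow from
$$\sum_{j\ge i}\frac{\gamma_{i,j}}{j+1-i}=O(i^{-\kappa}).$$
If $\alpha>0$, this holds because $\gamma_{i,j}\le i^{\alpha-1}(j+1-i)^{-\alpha}$. If $\alpha\le0$, it holds because $\gamma_{i,j}\le1/j\le i^{-1/2}(j+1-i)^{-1/2}$. ∎

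**Proposition 6.3.** *Fix $\Lambda\in(0,1)$. Let $\varphi=g$, or let $\alpha\le0$ and $\varphi=1-g$. There are $C,\eta>0$ such that almost surely, for all large $n$, all $1\le N\le n/2$ and all $\lambda\in[0,\Lambda]$, the following hold.*

(a) *If $x_l\ge\lambda$ for $N\le l<n$, then $S_n(\varphi)\ge\int_0^1\varphi e^{\lambda G}-C(N/n)^\eta$.*

(b) *If $x_l\le\lambda$ for $N\le l<n$, then $S_n(\varphi)\le\int_0^1\varphi e^{\lambda G}+C(N/n)^\eta$.*

*Proof.* Apply Lemma 6.1 with $a_i=n^{-1}\varphi((i-1)/n)$ and $b_j=\lambda j^{\alpha-1}$, so that $b_l/\nu_l=\lambda/x_l$. By Lemmas 2.1(a) and 6.2, uniformly in $\lambda$,

$$\Pi_i(l)\le C(n/l)^\Lambda,\qquad\Pi_i(i)=e^{\lambda G(i/n)}\big(1+O(i^{-\kappa})\big).$$

With $\alpha_+=\max(\alpha,0)$ we have $0\le\varphi(u)\le(1-u)^{-\alpha_+}$. Therefore

$$\max\big(h_l,\ a_l\Pi_l(l)\big)\le\frac Cn\Big(\frac nl\Big)^{\Lambda}\Big(\frac n{n+1-l}\Big)^{\alpha_+}. \tag{6.3}$$

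We treat the three terms of (6.2) in turn, taking $\eta>0$ sufficiently small.

*The main term* equals $\int_0^1\varphi e^{\lambda G}+O(n^{-\eta})$. By (6.3), indices within $n^{3/4}$ of either end contribute $O(n^{-\eta})$, and so do the corresponding parts of the integral. On the remaining range $|g'|/g$ and $|G'|$ are $O(n^{1/4})$. So $g$ and $e^{\lambda G}$ change by a factor $1+O(n^{-3/4})$ over an interval of length $1/n$, which controls the Riemann sum.

*The martingale* is $O(n^{-\eta})$. By (6.3), $\sum_lh_l\le C$ and $\max_lh_l\le Cn^{\max(\alpha,\Lambda)-1}$. Hence $\mathbb P(|M|>n^{-\eta})\le2\exp(-n^\eta)$ for large $n$. By Borel–Cantelli, eventually $|M|\le n^{-\eta}$ for all $\lambda$ in the grid $\{k\Lambda/n:0\le k\le n\}$.

*The drift terms* with $l\ge N$ are nonnegative in case (a) and nonpositive in case (b). Since $1/x_l$ is bounded, those with $l<N$ total at most $C\sum_{l<N}h_l\le C(N/n)^{1-\Lambda}$ in absolute value.

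This proves the claims on the grid. For general $\lambda$, round down in (a) and up in (b). This changes the integral by $O(1/n)$. ∎

### 6.3. Proof of Theorem 3.1 for $0<\alpha<1$

Put $\Psi=1/z$. This function is decreasing, and $\Psi(\beta)=\beta$. The next lemma is what excludes oscillations.

**Lemma 6.4.** *If $0<\alpha<1$, then $|\Psi'(\lambda)|<1$ for all $\lambda\in[0,1)$.*

*Proof.* The function $\hat G$ is a strictly concave increasing bijection of $[0,\infty)$. Its inverse $F$ therefore satisfies $F(s+t)>F(s)+F(t)$ for $s,t>0$. Substituting $y=G(u)$ gives $z(\lambda)=\int_0^\infty e^{\lambda y-F(y)}dy$. Hence

$$z'(\lambda)=\int_0^\infty ye^{\lambda y-F(y)}dy=\int_0^\infty\!\!\int_0^\infty e^{\lambda(s+t)-F(s+t)}ds\,dt<z(\lambda)^2.\qquad∎$$

Fix $\Lambda\in(1-\alpha,1)$ and let $q=\max_{[0,\Lambda]}|\Psi'|\in(0,1)$. Let $x_N^-$ and $x_N^+$ be the infimum and supremum of $\{x_l:l\ge N\}$. Both lie in $[0,\Lambda]$ for large $N$, and so does $\beta$.

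Fix $\theta>0$. For large $N$ and all $n\ge N^{1+\theta}$, Proposition 6.3 with $\varphi=g$ gives

$$\Psi(x_N^+)-CN^{-\eta\theta}\le x_n\le\Psi(x_N^-)+CN^{-\eta\theta}.$$

So $E(N)=\sup_{l\ge N}|x_l-\beta|$ satisfies

$$E(N^{1+\theta})\le qE(N)+CN^{-\eta\theta}. \tag{6.4}$$

Iterate this along $N_k=N_0^{(1+\theta)^k}$. The error terms decay doubly exponentially in $k$, so $E(N_k)=O(q^k)$. Since $E$ is non-increasing, $E(n)=O((\log n)^{-p})$ with $p=\log(1/q)/\log(1+\theta)$. Taking $\theta$ small makes $p$ arbitrarily large. Since $n^{\alpha-1}Z_n=m/x_n$, the theorem follows. ∎

### 6.4. Proof of Theorem 3.1 for $\alpha\le0$

Take $\Lambda=\beta$. Now let $E(N)=\sup_{l\ge N}(\beta-x_l)_+$ and $\lambda=\beta-E(N)\in[0,\beta]$. Apply Proposition 6.3(a) with $\varphi=1-g$. For large $N$ and $n\ge N^{1+\theta}$,

$$\frac1{x_n}=S_n(1)-S_n(1-g)\le2-\mu(\lambda)+z(\lambda)+CN^{-\eta\theta}.$$

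By Lemma 2.1(a) and $z(\lambda)\le z(\beta)=1/\beta$,

$$2-\mu(\lambda)+z(\lambda)=1+(1-\lambda)z(\lambda)\le\frac{1+E(N)}\beta .$$

Hence $x_n\ge\beta-\beta E(N)-CN^{-\eta\theta}$. This is (6.4) with $q=\beta$, so $E(n)=O((\log n)^{-p})$ for every $p$.

For the opposite bound, use Proposition 6.3(a) with $\varphi=g$ and $N=\sqrt n$:

$$\frac1{x_n}\ge z\big(\beta-E(\sqrt n)\big)-Cn^{-\eta/2}=\frac1\beta-O\big((\log n)^{-p}\big).\qquad∎$$

### 6.5. The normalization at $\alpha=1$

Here put $x_n=\nu_nW_n$, which lies in $[1/2,1]$ by (6.1). Let $x_-$ and $x_+$ be its lower and upper limits. For rational $\lambda>0$, apply Lemma 6.1 with

$$b_j=\frac\lambda{W_j},\qquad a_i=\frac{w_{n+1-i}}{W_n}\mathbf 1\{i>n/2\}.$$

The vertices $i\le n/2$ contribute at most $4m$ to $Z_n$, so the left side of (6.2) is $1/x_n+o(1)$.

Uniformly in $i>n/2$ we have $\log\Pi_i(i)=\lambda W_{n-i}/W_n+o(1)$. The main term is therefore a Riemann sum converging to $z_1(\lambda)=\int_0^1e^{\lambda v}dv$.

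Next, $h_l=0$ for $l\le n/2$, and $h_l\le C/((n+1-l)W_n)$ otherwise. So $\sum_lh_l^2\le C(\log n)^{-2}$, and $M\to0$ almost surely by Borel–Cantelli.

The drift terms are eventually nonnegative if $\lambda<x_-$, and nonpositive if $\lambda>x_+$. Letting $\lambda\uparrow x_-$ and $\lambda\downarrow x_+$ gives

$$\frac1{z_1(x_+)}\le x_-\le x_+\le\frac1{z_1(x_-)}.$$

Since $z_1'<z_1\le z_1^2$, the derivative of $1/z_1$ has absolute value less than one. This forces $x_-=x_+=x$ with $xz_1(x)=1$, that is, $x=\log2$. The first assertion of Theorem 4.1 follows. ∎

## 7. Proofs: Local weak convergence

We prove Theorem 3.2 and the rest of Theorem 4.1 together. The plan is to bound the frequency of each neighborhood from above by its probability in the branching process. Tightness then turns these bounds into limits.

Let $b_j=\beta j^{\alpha-1}$ if $\alpha<1$, and $b_j=(\log2)/W_j$ if $\alpha=1$. By Section 6, $\nu_j/b_j\to1$ almost surely. Put

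$$y_{i,j}=b_jw_{j+1-i},\qquad t_i(j)=\sum_{l=i}^{j-1}y_{i,l}.$$

Fix $\delta\in(0,1)$, a depth $R$ and a possible in-neighborhood $H$. Constants may depend on these. Let $\varpi(H)$ be the probability that $B_R$ of the root of $\mathcal T_\alpha$ is isomorphic to $H$.

For labels in $(\delta n,n]$ we have the following facts.

(i) $t_i(n)\le C$.

(ii) $\sum_{i\in I,\,i\le j}y_{i,j}=o(1)$, uniformly over $j$ and over sets $I$ of $O((\log n)^2)$ labels. In particular $\max y_{i,j}\to0$.

(iii) If $i/n\to u$ and $j/n\to v>u$, then $t_i(j)\to\beta G(u/v)$ for $\alpha<1$, and $t_i(j)\to\log2$ for $\alpha=1$.

For $\alpha<1$ these follow from Lemma 6.2. For $\alpha=1$ they follow from $W_j\sim\log n$, and the sum in (ii) is $O(\log\log n/\log n)$.

A *copy* is a rooted directed multigraph $T\cong H$ with vertices in $(\delta n,n]$ whose edges point from larger to smaller labels. It *occurs* if it equals the in-neighborhood $B_R$ of its root in $\mathcal G_n$. Let $d_i^T(j)$ be $m$ plus the number of edges of $T$ into $i$ from labels at most $j$. Define

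$$\omega(T)=\prod_{(j+1\to i)\in T}y_{i,j}d_i^T(j)\ \cdot\ \exp\Big(-\sum_{i\text{ inner}}\ \sum_{j=i}^{n-1}y_{i,j}d_i^T(j)\Big).$$

**Step 1: The tractable model.** We claim that

$$\limsup_{n\to\infty}\frac1n\sum_T\omega(T)\le\varpi(H). \tag{7.1}$$

Suppose $H$ is not a tree. Choose a spanning tree directed towards the root, and sum over labels from the leaves inwards. Each non-root vertex contributes a bounded factor by (i), and each remaining edge contributes $o(1)$ by (ii). So the sum is $o(n)$.

Suppose $H$ is a tree. Consider the following branching process, in which individuals reproduce independently. At each step $j\in[i,n)$, an individual with label $i$ and $k$ children so far bears a child labelled $j+1$ with probability $\min(1,(m+k)y_{i,j})$. Start this process from the root label of $T$. By (i) and (ii), its first $R$ generations equal $T$ with probability $(1+o(1))\omega(T)$, uniformly in $T$.

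Now start it from a label $i$ with $i/n\to u\in(\delta,1)$. The mesh of the clock $t_i$ tends to zero. So the births of the root, read on this clock, converge in law to the jumps of $Y$ up to time $\lim t_i(n)$.

- If $\alpha<1$, the limiting clock $v\mapsto\beta G(u/v)=\beta\hat G(\log(v/u))$ is continuous and strictly increasing. So the rescaled labels $v$ of the children converge jointly. Assign to label $v$ the birth time $\log(v/u)$. By induction on $R$, the first $R$ generations converge to those of $\mathrm{BP}(\log(1/u))$.
- If $\alpha=1$, the number of children converges to $Y(\log2)-m$, and by (iii) all their rescaled labels converge to $u$. By induction the limit is $\mathcal T_1$.

If $u$ is uniform on $(0,1)$, then $\log(1/u)\sim\mathrm{Exp}(1)$. Averaging over the root label gives (7.1).

**Step 2: Transfer to the network.** Fix $\varepsilon\in(0,1)$ and put $r=\lceil(\log n)^2\rceil$. Let $\Omega_n$ be the event that $|\nu_j/b_j-1|\le\varepsilon$ for all $j\in(\delta n,n)$. Almost surely it holds for all large $n$.

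Let $T_1,\dots,T_r$ be vertex-disjoint copies, and let $I$ be the set of all their inner vertices. If they all occur, then each vertex $j+1$ sends exactly the prescribed edges into $I$. Suppose all earlier vertices have done so, which determines $d_i(j)$ for $i\in I$, and suppose $|\nu_j/b_j-1|\le\varepsilon$.

If no edge from $j+1$ is prescribed, the conditional probability that $j+1$ complies is

$$\Big(1-\frac{\nu_j}{mb_j}\sum_{i\in I,\,i\le j}y_{i,j}d_i(j)\Big)^m\le\exp\Big(-(1-\varepsilon)\sum_{i\in I,\,i\le j}y_{i,j}d_i(j)\Big).$$

Otherwise it is at most the product of $(1+\varepsilon)y_{i,j}d_i(j)$ over the prescribed edges. There are $O(r)$ steps of this second kind, and by (ii) inserting the exponential factor at each of them costs $e^{o(1)}$. Multiply these bounds over $j$ and use (i). For large $n$ we get

$$\mathbb P(\Omega_n,\ T_1,\dots,T_r\text{ occur})\le e^{C\varepsilon r}\prod_{s\le r}\omega(T_s).$$

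Let $X$ be the number of occurring copies. By (2.2), each shares vertices with a bounded number of others. So there are at least $(X-Cr)_+^r$ ordered $r$-tuples of disjoint occurring copies. With (7.1), for large $n$,

$$\mathbb E\big[(X-Cr)_+^r;\ \Omega_n\big]\le\big(e^{C\varepsilon}n(\varpi(H)+\varepsilon)\big)^r .$$

By Markov's inequality,
$$\mathbb P\big(\Omega_n,\ X>Cr+e^{(C+1)\varepsilon}n(\varpi(H)+\varepsilon)\big)\le e^{-\varepsilon r},$$
which is summable in $n$. Every $i>\delta n$ with $B_R(i)\cong H$ gives an occurring copy. Letting $\varepsilon\downarrow0$ and then $\delta\downarrow0$, we obtain

$$\limsup_{n\to\infty}\frac1n\#\{i:B_R(i)\cong H\}\le\varpi(H)\quad\text{a.s.} \tag{7.2}$$

**Step 3: Tightness.** By (2.2) the average size of $B_R(i)$ is bounded, and there are finitely many possible neighborhoods of each size. Hence the empirical laws are tight. By (7.2), every subsequential limit is a probability measure dominated by the probability measure $\varpi$, so it equals $\varpi$.

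Taking $R=1$ and using (2.1) also gives the limits of $p_k(n)$ in Theorems 3.3 and 4.1. ∎

## 8. Proofs: Degree and PageRank asymptotics

### 8.1. Completing the proof of Theorem 3.3

Substitute $y=e^{-\beta G(u)}$ in the formula for $p_k$. By Lemma 2.1(a),

$$\frac{du}{dy}=\frac u{\beta yg(u)}\sim\frac{e^\chi}\beta\,y^{1/\beta-1}\qquad(y\downarrow0).$$

Values of $y$ bounded away from zero contribute an amount exponentially small in $k$. Hence

$$p_k\sim\frac{e^\chi}\beta\binom{k-1}{m-1}\int_0^1y^{m+1/\beta-1}(1-y)^{k-m}dy .$$

The binomial coefficient is asymptotic to $k^{m-1}/\Gamma(m)$, and the integral to $\Gamma(m+1/\beta)k^{-m-1/\beta}$. ∎

### 8.2. Proof of Theorem 3.4

The contribution to $\mathcal R(i)$ of paths of length at most $L$ is a function of $B_L(i)$. Since $\sum_iP_l(i)\le nm^l$, longer paths contribute at most $c^{L+1}$ on average over $i$. So convergence follows from Theorem 3.2.

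As a function of $\lambda_c$, the left side of (3.1) is continuous and strictly decreasing on $(\beta,1]$. It diverges at $\beta$ and equals $c$ at $1$. This gives the unique root, which we call $\lambda$.

Let $P_l(t)$ be the size of generation $l$ in $\mathrm{BP}(t)$. Put $V(t)=e^{-\lambda t}\sum_l(c/m)^lP_l(t)$, with $V(t)=0$ for $t<0$. Let $s_j$ be the birth times of the children of the root, and put $A_j=(c/m)e^{-\lambda s_j}$. Then, for $t\ge0$,

$$V(t)=e^{-\lambda t}+\sum_jA_jV_j(t-s_j), \tag{8.1}$$

where the $V_j$ are independent copies of $V$. Equation (3.1) says that $\mathbb E\sum_jA_j=1$. Taking expectations in (8.1) thus gives a renewal equation, whose step law has a density and, since $\lambda>\beta$, a finite mean. By the key renewal theorem, $\mathbb EV(t)$ is bounded and has a positive limit.

We show by induction that $\sup_t\mathbb EV(t)^p<\infty$ for all integers $p\ge1$. We have

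$$\sum_jA_j\le\lambda\int_0^\infty e^{-\lambda a}Y(\beta\hat G(a))\,da,\qquad \|Y(\beta\hat G(a))\|_p\le C_pe^{\beta a}.$$

So $\sum_jA_j$ has all moments, by Minkowski's inequality. Let $p\ge2$, and let $v_L$ be the supremum over $t$ of the $p$th moment of $V(t)$ truncated at generation $L$. Expand the $p$th power of (8.1) and condition on $(s_j)$. The terms $A_j^pV_j^p$ contribute at most $(c/m)^{p-1}v_L$ to $v_{L+1}$. All other terms involve only lower moments of $V$, and together contribute at most $C\,\mathbb E(1+\sum_jA_j)^p$. Hence $v_{L+1}\le(c/m)^{p-1}v_L+C$, so $\sup_Lv_L<\infty$.

Finally, $\mathcal R=(1-c)e^{\lambda\tau}V(\tau)$. For $p>1/\lambda$, Markov's inequality gives

$$\mathbb P(\mathcal R>r)\le\int_0^\infty e^{-t}\min\big(1,Ce^{p\lambda t}r^{-p}\big)dt\le Cr^{-1/\lambda}.$$

By the Paley–Zygmund inequality there is $\varepsilon>0$ with $\mathbb P((1-c)V(t)>\varepsilon)\ge\varepsilon$ for all large $t$. Integrating over $t\ge\lambda^{-1}\log(r/\varepsilon)$ gives the lower bound. ∎

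### 8.3. Proof of Theorem 3.5

Put $Q_i(n)=\prod_{j=i}^{n-1}(1+x_j\gamma_{i,j})$. Then $M_i(n)=d_i(n)/Q_i(n)$ is a martingale for $n\ge i$.

Theorem 3.1 gives $\sum_j|x_j-\beta|/j<\infty$ almost surely. For fixed $i$ we have $\gamma_{i,j}=1/j+O(j^{-2})$, so $n^{-\beta}Q_i(n)$ converges to a limit in $(0,\infty)$. Moreover $\sum_{j<2i}\gamma_{i,j}\le C$, and $\gamma_{i,j}\le C/j$ for $j\ge2i$. So $\sum_j|x_j-\beta|\gamma_{i,j}$ is bounded uniformly in $i$. With Lemma 6.2 this gives an almost surely finite $C_*$ such that

$$Q_i(n)\le C_*(n/i)^\beta\qquad\text{for all }i\le n. \tag{8.2}$$

Write $d^{(p)}=d(d+1)\cdots(d+p-1)$. Given $\mathcal G_j$, the increment $B$ of $d=d_i(j)$ is binomial with mean $dy$, where $y=x_j\gamma_{i,j}$. Its $k$th factorial moment is at most $(dy)^k\le d^{(k)}y^k$. Newton's expansion gives

$$(d+B)^{(p)}=\sum_{k=0}^p\binom pkB(B-1)\cdots(B-k+1)\,(d+k)^{(p-k)},$$

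and hence

$$\mathbb E\big[(d+B)^{(p)}\mid\mathcal G_j\big]\le d^{(p)}(1+y)^p. \tag{8.3}$$

Thus $\mathbb EM_i(n)^p\le m^{(p)}$ for all $i$, $n$ and $p$. In particular $M_i(n)$ converges, and $\xi_i$ exists and is finite.

By Doob's inequality and Borel–Cantelli, $\sup_nM_i(n)\le i^{\beta/2}$ for all large $i$. With (8.2), this gives $\sup_nn^{-\beta}d_i(n)\to0$ as $i\to\infty$. Therefore $n^{-\beta}\Delta_n\to\max_i\xi_i<\infty$.

It remains to prove positivity. By (8.3) with $p=2$, the ratio $M_i(\infty)/M_i(l)$ has, given $\mathcal G_l$, mean one and variance at most $1/d_i(l)$. So $\mathbb P(\xi_i=0)\le\mathbb E[1/d_i(l)]$. Since $\sum_jx_j\gamma_{i,j}=\infty$, the conditional Borel–Cantelli lemma gives $d_i(l)\to\infty$. Hence $\xi_i>0$ almost surely. ∎

## 9. Proofs: Fast aging

Let $\alpha>1$ and $\zeta=\sum_jw_j$. We generate each edge by rejection sampling, in such a way that it depends on only finitely many earlier edges.

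### 9.1. Construction of $\mathcal G_\infty$

Index edges by $(v,k)\in\mathbb Z\times[m]$, where $v$ is the source. Give each edge an independent sequence of i.i.d. *trials*. A trial consists of four independent variables: a fair coin, an integer $J$ with $\mathbb P(J=j)=w_j/\zeta$, a uniform $K\in[m]$ and a uniform $U\in[0,1]$. A trial of $(v,k)$ *proposes* the label $l=v-J$ and acts as follows.

- On heads, it outputs $l$.
- On tails, let $i$ be the target of the edge $(l,K)$. The trial outputs $i$ if $U\le w_{v-i}/w_{v-l}$, and is rejected otherwise.

The target of $(v,k)$ is the output of its first trial that is not rejected.

To see that this is well defined, say that an edge *consults* the edges $(l,K)$ named in its trials before its first head. The number of these trials equals $s$ with probability $2^{-s-1}$, and so has mean one. Let $\mathcal D(e)$ consist of $e$ and all edges reached from it by repeated consultation. Exploring it one edge at a time shows that its size is dominated by the total progeny of a critical Galton–Watson process with this offspring law. So $\mathcal D(e)$ is almost surely finite, and the target of $e$ is determined by a finite recursion.

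The resulting graph $\mathcal G_\infty$ is a shift-equivariant function of an i.i.d. sequence, hence stationary and ergodic. By stationarity its mean in-degree is $m$.

The acceptance ratio is at most one because $w$ decreases. Given the trials of all edges with source below $v$, one trial of $(v,k)$ therefore outputs $i<v$ with probability

$$\frac{w_{v-i}}{2\zeta}+\sum_{\text{edges }l\to i,\ l<v}\frac{w_{v-l}}{2m\zeta}\cdot\frac{w_{v-i}}{w_{v-l}}=\frac{w_{v-i}\,d_i(v-1)}{2m\zeta}. \tag{9.1}$$

So $\mathcal G_\infty$ obeys the attachment rule of Definition 1.1, with a normalization that lies in $[m\zeta,2m\zeta]$.

Now use the same trials for $v\ge2$, but also reject every trial with $l\le0$, and every tails trial with $l=1$. Then (9.1) holds for $1\le i<v$. This constructs $(\mathcal G_n)$ on the same probability space.

### 9.2. Proof of Theorem 4.2(a)

For $e=(v,k)$, let $v-\rho(e)$ be the smallest label proposed by an edge of $\mathcal D(e)$ up to and including its first head. Call $e$ *good* if $v-\rho(e)\ge2$. A good edge has the same target in both constructions, and that target lies in $[2,v)$.

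The variables $\rho(e)$ are finite, stationary and ergodic. For every $L$, the upper density of bad edges among those with positive source is therefore at most $\mathbb P(\rho(e)>L)$. So only $o(n)$ edges with source in $[n]$ are bad.

The total degree of $[n]$ is $2mn+o(n)$ in $\mathcal G_n$, and also in $\mathcal G_\infty$ by the ergodic theorem. Good edges with source in $[n]$ account for $2mn-o(n)$ of it in both graphs. Hence all but $o(n)$ vertices of $[n]$ have the same incident edges in the two graphs. By (2.2), all but $o(n)$ have the same in-neighborhood $B_R$. The ergodic theorem for $\mathcal G_\infty$ completes the proof. ∎

### 9.3. Proof of Theorem 4.2(b) and (c)

In both constructions the normalization lies in $[m,2m\zeta]$. The following two bounds therefore hold for any vertex $i$ in either of them.

*Upper bound.* Order the edges lexicographically. If $s-1$ edges have hit $i$ so far, the next edge, with source $i+j$, does so with conditional probability at most $(m+s-1)w_j/m\le sw_j$. Sum over the possible first $k$ edges to hit $i$. For any $t>0$,

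$$\mathbb P(i\text{ ever receives }k\text{ edges})\le k!\,t^{-k}\prod_{j\ge1}(1+tw_j)^m\le k!\,t^{-k}e^{Ct^{1/\alpha}}.$$

The choice $t=k^\alpha$ gives $\exp(-(\alpha-1)k\log k+O(k))$.

*Lower bound.* Let $r=\lceil k/m\rceil$. Given the graph up to vertex $i$, all edges of $i+1,\dots,i+r$ point to $i$ with probability at least

$$\prod_{j=1}^r\Big(\frac{j^{1-\alpha}}{2\zeta}\Big)^m=\exp\big(-(\alpha-1)k\log k+O(k)\big).$$

Together these prove (b).

For (c), put $k_n=\log n/((\alpha-1)\log\log n)$ and fix $\varepsilon\in(0,1)$. The degree of $i$ ever exceeds $(1+\varepsilon)k_i$ with probability at most $i^{-1-\varepsilon+o(1)}$. This is summable, so $\limsup\Delta_n/k_n\le1+\varepsilon$ almost surely.

Next take $k=\lceil(1-\varepsilon)k_n\rceil$ and split $[n]$ into blocks of $r+1$ consecutive vertices. Given the earlier blocks, the first vertex of a block receives $k$ edges from within that block with probability at least $n^{-1+\varepsilon-o(1)}$. So $\mathbb P(\Delta_n<k)\le\exp(-n^{\varepsilon-o(1)})$, and Borel–Cantelli completes the proof. ∎
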